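# A Brill–Noether theorem for curves carrying a linear series of large Clifford index

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Maximal Brill–Noether Loci Conjecture, now a theorem, concerns about $\sqrt g$ Brill–Noether loci in $\mathcal M_g$. For a positive proportion of all the loci $\mathcal M^r_{g,d}$, we determine every Brill–Noether locus that contains $\mathcal M^r_{g,d}$. We also compute the minimum of $\dim W^s_e(C)$ on these loci for all $s$ and $e$. The main ingredient is an existence theorem for secant planes that holds on every curve. As an application, we answer a question of Auel, Haburcak and Knutsen for all $r\ge2$.

## 1. Introduction

We work over $\mathbb C$. Let $\mathcal M^r_{g,d}\subset\mathcal M_g$ be the locus of smooth curves with a $g^r_d$. Put
$$r'=g-d+r-1$$
and call $(r,r')$ the *type* of the $g^r_d$. Then $\rho(g,r,d)=g-(r+1)(r'+1)$. Serre duality exchanges $r$ and $r'$, and $d\le g-1$ means $r\le r'$. The type of a $g^s_e$ is written $(s,s')$.

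Subtracting and adding points gives the *trivial containments* $\mathcal M^r_{g,d}\subset\mathcal M^s_{g,e}$ for $s\le r$ and $s'\le r'$. A proper locus that is maximal for these containments is called *expected maximal*.

### Known results

- Auel and Haburcak [AH] conjectured that the expected maximal loci are maximal for $g\ne7,8,9$. They proved this for $g\le19$ and $g=22,23$.
- Auel, Haburcak and Knutsen [AHK] proved the conjecture in every genus. With three exceptions, they showed that each expected maximal locus contains a "$g^r_d$-general" curve. They also obtained many non-containments for non-maximal loci, and asked which loci contain a $g^r_d$-general curve [AHK, Question 1].
- For $r=1$, Pflueger [Pf] and Jensen–Ranganathan [JR] computed $\dim W^s_e(C)$ for general $C\in\mathcal M^1_{g,d}$. This settles that question for $r=1$.
- Haburcak [Hab] determined all containments for $g\le12$. He proposed that, in a suitable range, curves on K3 surfaces predict them in general.

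See [V] for a survey. A K3 surface directly yields only non-containments. To prove a containment one must produce a linear series on every curve of a locus whose components are unknown.

### New results

Let $1\le r\le r'$ and put $\delta=g+3-2(r+r')$. We use two hypotheses:

- **(H1)** $\delta\ge2$, or equivalently $d-2r\ge (g-3)/2$.
- **(H2)** $\min\{r'-r,\ 2r-r'\}\le2\delta$.

The two numbers in (H2) add up to $r$. So (H1) implies (H2) when $r\le4\delta+1$, and in particular when $r\le9$. An area computation shows that both hypotheses hold for $(\frac{31}{504}+o(1))g^2$ of the $(\frac14+o(1))g^2$ pairs $(r,d)$ with $2r\le d\le g-1$ and $\rho<0$.

For $1\le s\le s'$ define
$$
\sigma=\begin{cases}(r-s)+(r'-s')&\text{if } s\le r,\ s'\le r',\\ r-s(s'-r'+1)&\text{if } s'>r',\\ r'-s'(s-r+1)&\text{if } s>r,\ s'\le r'.\end{cases}
$$

**Theorem 1.** *Let $r\ge1$ and $d\le g-1$ satisfy (H1).*

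*(a) For every $C\in\mathcal M^r_{g,d}$ and all $s\ge1$, $e\le g-1$ with $\max\{\rho(g,s,e),\sigma\}\ge0$, the locus $W^s_e(C)$ is nonempty and*
$$\dim W^s_e(C)\ge\max\{\rho(g,s,e),\sigma\}.$$

*(b) Suppose (H2) also holds. Then on a nonempty open subset of $\mathcal M^r_{g,d}$, equality holds for all these $(s,e)$, and $W^s_e(C)$ is empty whenever the maximum is negative.*

**Corollary 2.** *Assume (H1) and (H2). Let $s\ge1$, $e\le g-1$ and $\rho(g,s,e)<0$. Then $\mathcal M^r_{g,d}\subset\mathcal M^s_{g,e}$ if and only if one of the following holds:*

1. *$s\le r$ and $s'\le r'$;*
2. *$s'>r'$ and $s(s'-r'+1)\le r$;*
3. *$s>r$ and $s'(s-r+1)\le r'$.*

The containments in cases 2 and 3 come from secant planes to the $g^r_d$ and to its residual series. The next theorem supplies these planes. It does not assume $d\le g-1$.

**Theorem 3.** *Let $(\mathcal L,V)$ be a $g^r_d$ on any smooth curve $C$ of genus $g$, with $r'\ge1$ and $g\ge2(r+r')-1$. Let $p\ge1$ and $q\ge2$ satisfy $pq\le r$, and put $m=r-p+q-1$. Then*
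$$\Sigma=\{D\in C_m:\ \dim V(-D)\ge p+1\}$$
*is nonempty, and its image in $\operatorname{Pic}^m(C)$ has dimension at least $r-pq$.*

Here $C_m$ is the symmetric product, and $r-pq$ is the expected dimension of $\Sigma$. Thus every expected secant plane exists, including in expected dimension zero. For earlier existence results see [CM], and for general curves see [Fa] and [CL].

Hypothesis (H1) cannot be weakened to $\delta\ge1$ in any of these three statements. For each $r\ge3$ there are curves of genus $4r-2$ with a $g^r_{4r-3}$ and gonality $2r$ [ELMS]. They have $\delta=1$ and no series of type $(1,2r-1)$.

Our last result needs neither hypothesis. Call $C\in\mathcal M^r_{g,d}$ *weakly $g^r_d$-general* if every $g^s_e$ on $C$ with $s\ge1$, $e\le g-1$ and $\rho(g,s,e)<0$ has $s\le r$ and $s'\le r'$. The curve is *$g^r_d$-general* in the sense of [AHK] if, in addition, each such series has $s=r$ or $s'=r'$.

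**Theorem 4.** *Let $r\ge2$, $2r\le d\le g-1$ and $\rho(g,r,d)<0$. Then $\mathcal M^r_{g,d}$ contains a weakly $g^r_d$-general curve if and only if either $(g,r,d)\in\{(6,2,5),(10,2,6),(10,3,9)\}$ or all of the following hold:*

- **(G1)** $g\ge2(r+r')$;
- **(G2)** $g\ge(\lfloor r/2\rfloor+1)(r'+2)$;
- **(G3)** *if $r'\ge2r+2$, then $g\ge(r+2)(\lfloor r'/2\rfloor+1)$.*

*It contains a $g^r_d$-general curve if and only if, in addition, $rr'\le g$.*

This answers [AHK, Question 1] in all cases with $r\ge2$. Expected maximal loci satisfy $g\ge(r+1)r'$, and for them Theorem 4 recovers the case $r\ge2$ of [AHK, Theorem 1].

**Remark.** For $2\le r<s$, Conjecture A of [Hab] predicts, for large $g$ and $d$, a containment exactly when $s'\le r'/2+r/(s-1)$. Corollary 2 confirms the predicted non-containments in our range. The predicted containments can fail, for example when $g=4k^2$, $(r,r')=(k,4k)$ and $(s,s')=(2k,2k)$ with $k\ge3$. Case 3 of the corollary gives the correct threshold.

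### Methods and credit

We use Lazarsfeld's bundles [La] on the K3 surfaces considered in [AH] and [AHK]. The "splittings" of §4 correspond to the numerical conditions of [AHK]. When the polarization decomposes in essentially one way, their relation to the existence of linear series on the K3 curves is due to those authors. Our parameter count follows the method of [AF] and [LC].

The main new steps are Theorem 3, a convexity lemma showing that secant planes account for all splittings, and a choice of slope for which a Lazarsfeld–Mukai bundle has at most two stable factors.

## 2. The K3 surfaces

Standard facts on K3 surfaces can be found in [Hu].

**Lemma 2.1.** *Let $A,B\ge1$, $\delta\ge2$ and $g=2(A+B)+\delta-3$. There is a K3 surface $S$ with $\operatorname{Pic}S=\mathbb ZL\oplus\mathbb ZM$ and*
$$L^2=2A-2,\qquad M^2=2B-2,\qquad L\cdot M=A+B-2+\delta,$$
*having the following properties. Put $H=L+M$ and $\lambda(uL+vM)=u+v$.*

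1. *Every nonzero effective divisor $D$ has $\lambda(D)\ge1$, and $\lambda$ is intersection with an ample $\mathbb Q$-divisor.*
2. *All members of $|L|$ and $|M|$ are integral. Both bundles are globally generated and have no higher cohomology.*
3. *$H$ is ample and globally generated, and $H^2=2g-2$.*

*Proof.* The lattice is even of signature $(1,1)$, so it is the Picard lattice of a K3 surface [Mo, Corollary 2.9]. After a change of sign and reflections in $(-2)$-classes, we may assume that $H$ is nef.

We claim that if $D\neq0$ and $D^2\ge-2$, then $D\cdot H$ and $\lambda(D)$ are nonzero and have the same sign. This is clear unless the two coefficients of $D$ have opposite signs. In that case, after possibly negating $D$ and exchanging $L$ with $M$, we can write $D=uL-vM$ with $u\ge v\ge1$.

Put $\alpha=A-1$ and $\beta=B-1$. Then
$$-1\le D^2/2=(u-v)(\alpha u-\beta v)-\delta uv,$$
so $u>v$ and $\alpha u>\beta v$. Hence
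$$D\cdot M=(\alpha u-\beta v)+\beta(u-v)+\delta u>2,\qquad u\,D\cdot L=D^2+v\,D\cdot M>0.$$
This proves the claim.

Every integral curve $D$ therefore has $D\cdot H>0$ and $\lambda(D)\ge1$. In particular $H$ is ample. The $\mathbb Q$-class representing $\lambda$ is orthogonal to $L-M$, and $(L-M)^2=-2\delta<0$. So that class has positive square, and it is ample by Nakai's criterion.

By Riemann–Roch, $L$ and $M$ are effective. Their members are integral because $\lambda(L)=\lambda(M)=1$. The line bundle of an integral curve of nonnegative square on a K3 surface is globally generated and has no higher cohomology. The remaining assertions follow. ∎

We recall the following from [La]. Let $C\subset S$ be a smooth irreducible curve, and let $\xi$ be a globally generated line bundle on $C$ with $h^0(\xi)=x$ and $h^1(\xi)=y\ge1$. Its *Lazarsfeld–Mukai bundle* $E$ sits in an exact sequence
$$0\to H^0(\xi)^\vee\otimes\mathcal O_S\to E\to K_C\otimes\xi^{-1}\to0.\tag{1}$$
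It has rank $x$, determinant $\mathcal O_S(C)$, $h^0(E)=x+y$ and $h^1(E)=h^2(E)=0$. It is globally generated away from the base points of $K_C\otimes\xi^{-1}$. If all members of $|C|$ are integral, then $E$ is simple and $C$ has no linear series with $\rho<0$.

We also use an elementary fact.

**(∗)** *If a nonzero torsion-free sheaf $Q$ on $S$ is generically generated by its sections, then $c_1(Q)$ is effective. If moreover $c_1(Q)=0$, then $Q^{\vee\vee}$ is trivial.*

To see this, take the determinant of a generically bijective map $\mathcal O_S^{\operatorname{rk}Q}\to Q^{\vee\vee}$. Since $\operatorname{Hom}(E,\mathcal O_S)=0$, it follows that every nonzero torsion-free quotient of a Lazarsfeld–Mukai bundle has nonzero effective first Chern class.

## 3. Existence of secant planes

Fix $p\ge1$ and $q\ge2$, and put
$$n=p+1,\qquad f=q-1,\qquad \ell=nf.$$
Let $G$ be the Grassmannian of $n$-dimensional subspaces of $\mathbb C^{n+f}$. It has dimension $\ell$. Let $\mathcal W$ be its tautological subbundle and let $h=c_1(\mathcal W^\vee)$. Define
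$$N(g,b)=\int_G(1+h)^g\,c(\mathcal W^\vee)^{-b}.$$
We first identify $N$ with the virtual number of secant planes, and then prove that it is positive.

### 3.1. The virtual number

**Lemma 3.1.** *Let $(\mathcal L,V)$ be any $g^r_d$ on a smooth curve of genus $g$. Put $\kappa=r-pq$ and assume $0\le\kappa\le g$. If $N(g-\kappa,r'+1)\ne0$, then the conclusion of Theorem 3 holds.*

*Proof.* Put $b=r'+1$ and note that $m=\ell+\kappa$. The set $\Sigma$ is the locus where the evaluation map $V\otimes\mathcal O\to\mathcal L^{[m]}$ on $C_m$ has kernel of dimension at least $n$, or equivalently cokernel of dimension at least $f$. By Porteous' formula [Fu, Theorem 14.4], the class
$$\Delta=\det\big(c_{f+j-i}(\mathcal L^{[m]})\big)_{1\le i,j\le n}$$
is represented by a $\kappa$-cycle supported on $\Sigma$. Let $\theta$ be the pullback of the theta class from $\operatorname{Pic}^m(C)$. By the projection formula, it suffices to show that $\theta^\kappa\Delta\ne0$.

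Let $\eta$ be the class of $C_{m-1}\subset C_m$, and put $k=m-d+g-1=b+f-n$. We use the standard formulas [ACGH, Chapters VII–VIII]
$$\operatorname{ch}\mathcal L^{[m]}=(d-g+1)+(k+\theta)e^{-\eta},\qquad \eta^{m-j}\theta^j=j!\binom gj.$$
The Chern polynomial of $\mathcal L^{[m]}$ is therefore
$$c(t)=(1-\eta t)^k\exp\frac{\theta t}{1-\eta t}.$$

Let $t_1,\dots,t_n$ be the Chern roots of $\mathcal W^\vee$. By the Cauchy and Jacobi–Trudi identities, $\Delta$ is the coefficient of the Schur polynomial $s_{(f^n)}(t)$ in $\prod_i c(t_i)$. That is, $\Delta=\int_G\prod_i c(t_i)$.

Multiplying by $\theta^\kappa$ and integrating over $C_m$ replaces $\eta$ by $1$ and $\theta^j/j!$ by $\frac{g!}{(g-\kappa)!}\binom{g-\kappa}j$. Thus
$$\theta^\kappa\Delta=\frac{g!}{(g-\kappa)!}\int_G\prod_i(1-t_i)^k\Big(1+\sum_i\frac{t_i}{1-t_i}\Big)^{g-\kappa}.\tag{2}$$

For any symmetric power series $\varphi$,
$$\int_G\varphi=\frac1{n!}\operatorname{Res}_{t=0}\ \varphi(t)\prod_{i\ne j}(t_i-t_j)\prod_i\frac{dt_i}{t_i^{\,n+f}}.$$
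Substitute $t_i=u_i/(1+u_i)$. The form multiplying $\varphi$ becomes the same form in the $u_i$, times $\prod_i(1+u_i)^{f-n}$. So the integral in (2) equals
$$\int_G\prod_i(1+u_i)^{f-n-k}\Big(1+\sum_iu_i\Big)^{g-\kappa}=N(g-\kappa,b),$$
where the $u_i$ are now read as the Chern roots of $\mathcal W^\vee$. ∎

### 3.2. Positivity

**Proposition 3.2.** *Let $A=pq$ and $B\ge1$. Then $N(g,B+1)>0$ for all $g\ge2(A+B)-1$.*

*Proof.* Put $b=B+1$, and let $S$ be the surface of Lemma 2.1 with $\delta=2$.

**Step 1: $G$ parametrizes finite subschemes of $S$.**

A smooth curve in $|L|$ has genus $pq$ and no series with $\rho<0$. By the Brill–Noether existence theorem, it has a line bundle $\xi$ with $h^0=p$ and $h^1=q$. Both $\xi$ and its residual are globally generated, since removing a base point would give $\rho<0$. The Lazarsfeld–Mukai bundle $E$ of $\xi$ is therefore simple and globally generated, with rank $p$, determinant $L$ and $h^0(E)=n+f$. For $p=1$ it is $L$ itself. Identify $G$ with the Grassmannian of $n$-dimensional subspaces $W\subset H^0(E)$.

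We claim that $W\otimes\mathcal O_S\to E$ is surjective off a finite set, for every $W\in G$. Let $E'$ be the image. Since $h^0(E')\geq p+1>\operatorname{rk}E'$, fact (∗) shows that $c_1(E')$ is nonzero and effective. If $E/E'$ had positive rank or one-dimensional support, then $c_1(E/E')$ would also be nonzero and effective. This is impossible because $\lambda(L)=1$.

The Hilbert–Burch complex now gives an exact sequence on $S\times G$,
$$0\to E^\vee\to\mathcal W^\vee\to\big(L\boxtimes\mathcal O_G(1)\big)\otimes I_{\mathcal Z}\to0.\tag{3}$$
It restricts on each $S\times\{W\}$ to the Hilbert–Burch resolution of a finite scheme $Z_W$. In particular $\mathcal Z$ is flat over $G$. The length of $Z_W$ is $(pq+1)-2n+(p+q)=\ell$.

The map $W\mapsto Z_W$ is injective. Indeed, $H^0(E^\vee)=H^1(E^\vee)=0$, so (3) identifies $W^\vee$ with $H^0(L\otimes I_{Z_W})$ and $E^\vee$ with the kernel of its evaluation map. Thus $Z_W$ determines $W$ up to an automorphism of $E$, and $E$ is simple.

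**Step 2: a globally generated bundle on $G$.**

Let $R$ be a line bundle on $S$ with $h^0(R)=b$ and no higher cohomology. Put
$$J=L+R,\qquad J^2=2g_0-2,\qquad \varepsilon=\dim\operatorname{Hom}(R,E).$$
By (3) and Serre duality, $h^1(J\otimes I_{Z_W})=\varepsilon$ and $h^2(J\otimes I_{Z_W})=0$ for every $W$. So the spaces $H^0(J\otimes I_{Z_W})$ form a subbundle $\mathcal K\subset H^0(J)\otimes\mathcal O_G$ of rank $\nu=g_0+1-\ell+\varepsilon$. Let $F$ be the quotient bundle. It is globally generated.

Twisting (3) and pushing it forward to $G$ gives
$$0\to H^0(E^\vee\otimes R)\otimes\mathcal O(-1)\to\mathcal W^\vee(-1)^{\oplus b}\to\mathcal K\to H^1(E^\vee\otimes R)\otimes\mathcal O(-1)\to0.$$
Comparing ranks, we get $[\mathcal K]=b[\mathcal W^\vee(-1)]+(\nu-nb)[\mathcal O(-1)]$. Hence
$$c(F)=(1-h)^{-\nu}\prod_i\Big(1+\frac{t_i}{1-h}\Big)^{-b},\qquad c_1(F)=(\nu-b)h.\tag{4}$$

Let $P_j$ be the degree $j$ part of $c(\mathcal W^\vee)^{-b}$. Then
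$$c(F)(1-h)^{-(g-g_0-\varepsilon)}=\sum_jP_j\,(1-h)^{-(g+1-\ell+j)}.$$
The coefficient of $h^{\ell-j}$ in $(1-h)^{-(g+1-\ell+j)}$ is $\binom g{\ell-j}$. Therefore
$$N(g,b)=\int_Gc(F)\,(1-h)^{-(g-g_0-\varepsilon)}.\tag{5}$$
Since $F$ is globally generated, $c_i(F)h^{\ell-i}\ge0$ for all $i$. Also $h^\ell>0$. So (5) shows that $N(g,b)>0$ whenever $g>g_0+\varepsilon$.

If $p=1$ and $A=B$, take $R=L$. Then $g_0=4A-3$ and $\varepsilon=1$, so $N(g,b)>0$ for $g\ge4A-1$, as required.

In all other cases take $R=M$, so that $J=H$ and $g_0=2(A+B)-1$. Here $\varepsilon=0$. Indeed, the cokernel of a nonzero map $M\to E$ would be globally generated, so $L-M$ would be effective, contradicting $\lambda(L-M)=0$. It remains only to treat $g=g_0$, where (5) reads $N(g,b)=\int_Gc_\ell(F)$.

**Step 3: the case $g=g_0$.**

Now $F$ has rank $\ell$, with fibres $H^0(H|_{Z_W})$. Consider
$$I=\mathbb P(\mathcal K)=\{(W,C)\in G\times|H|:\ Z_W\subset C\}.$$
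It is smooth and irreducible of dimension $g=\dim|H|$. The fibres of $I\to|H|$ are zero schemes of sections of $F$. If this map is surjective, a general fibre is finite and nonempty, so $c_\ell(F)>0$.

Suppose instead that its image $Y$ has codimension $c\ge1$. Take a general point $(W,C)\in I$. Since $E$ is globally generated, $Z_W$ is reduced. By (3), the sheaf $H\otimes I_{Z_W}$ is a quotient of $M^{\oplus n}$, so it is globally generated. By Bertini's theorem $C$ is smooth, and it is connected because $H$ is ample.

Let $X\subset G$ be the connected component through $W$ of the fibre over $C$. By generic smoothness, $Y$ is smooth at $C$ and $I\to Y$ is smooth along $X$. So $X$ is smooth and projective of dimension $c$, with trivial normal bundle in $I$. The variety $I$ is the zero scheme of a regular section of $F\boxtimes\mathcal O(1)$. Adjunction and (4) give
$$K_X=\big(g+1-\ell-b-(p+q)\big)h|_X=(A+B-2q)\,h|_X.\tag{6}$$
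The coefficient vanishes only if $p=1$ and $A=B$, which was treated in Step 2. We obtain a contradiction by showing that $K_X$ is trivial.

Define $\psi:X\to\operatorname{Pic}^\ell(C)$ by $\psi(W')=\mathcal O_C(Z_{W'})$. Each $Z_{W'}$ imposes independent conditions on $|H|$, hence on $|K_C|$. Thus $h^0(\mathcal O_C(Z_{W'}))=1$, and $\psi$ is injective by Step 1.

We now use a $2$-form argument in the style of Mumford. Let $\omega$ be the symplectic form on $S$. Near $W$, write $Z_{W'}=\sum_i z_i(W')$ with holomorphic maps $z_i$ to $S$. The form $\sum_i z_i^*\omega$ is the pullback of the symplectic form on $\operatorname{Hilb}^\ell(S)$. It vanishes because $H^0(G,\Omega^2_G)=0$.

The form $\omega$ identifies $T_C|H|=H^0(N_{C/S})$ with $H^0(K_C)$. Let $v$ be a tangent vector to $X$ at a point near $W$. Let $\tau\in T_CY$, and lift it to a tangent vector $\tilde\tau$ of $I$ at the same point. Then $dz_i(v)$ is tangent to $C$, and the normal component of $dz_i(\tilde\tau)$ is $\tau(z_i)$. Hence
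$$0=\sum_i\omega\big(dz_i(\tilde\tau),dz_i(v)\big)=\sum_i\tau\big(dz_i(v)\big)=\langle\tau,d\psi(v)\rangle.$$

So the translation-invariant $1$-forms in $T_CY\subset H^0(K_C)$ pull back to zero near $W$, and hence on all of $X$. These forms define a linear foliation of $\operatorname{Pic}^\ell(C)$ whose leaves have dimension $c$ and trivial tangent bundle. The map $\psi$ sends $X$ injectively into one leaf. An injective holomorphic map between manifolds of the same dimension is a local isomorphism. Thus $T_X$ is trivial, contradicting (6). ∎

**Proof of Theorem 3.** Put $\kappa=r-pq$. Then $g-\kappa\ge2(pq+r')-1$, so Proposition 3.2 gives $N(g-\kappa,r'+1)>0$. Apply Lemma 3.1. ∎

**Proof of Theorem 1(a).** The bound by $\rho(g,s,e)$ is the classical existence theorem. So assume $\sigma\ge0$, and take $\mathcal L\in W^r_d(C)$.

If $s\le r$ and $s'\le r'$, consider the bundles $\mathcal L(D'-D)$, where $D$ and $D'$ are effective of degrees $r-s$ and $r'-s'$. They lie in $W^s_e(C)$. Since $C$ generates its Jacobian, they form a family of dimension $\min(g,\sigma)=\sigma$.

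If $s'>r'$, apply Theorem 3 with $p=s$ and $q=s'-r'+1$. The bundles $\mathcal L(-D)$ with $D\in\Sigma$ lie in $W^s_e(C)$ and form a family of dimension at least $r-pq=\sigma$.

If $s>r$ and $s'\le r'$, apply Theorem 3 to $K_C\otimes\mathcal L^{-1}$ with $p=s'$ and $q=s-r+1$, and then use Serre duality. ∎

## 4. The upper bound

Throughout this section, $1\le r\le r'$ satisfy (H1) and (H2).

### 4.1. Splittings

Let $x,y\ge2$. A *splitting* of $(x,y)$ is a quadruple of positive integers with
$$x_1+x_2=x,\qquad y_1+y_2=y,\qquad x_1y_1\le r,\qquad x_2y_2\le r'.$$
Its *weight* is $r+r'-x_1y_1-x_2y_2\ge0$.

Let $w(x,y)$ be the largest nonnegative number among $g-xy$ and the weights of splittings. Put $w(x,y)=-\infty$ if there is no such number.

In a splitting of $(x+1,y)$ some $x_i$ is at least $2$, and lowering it by one raises the weight. The same holds for $y$. Hence
$$w(x,y)\ge w(x+1,y)+1,\qquad w(x,y)\ge w(x,y+1)+1.\tag{7}$$

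**Lemma 4.1.** *If $1\le s\le s'$, every splitting of $(x,y)=(s+1,s'+1)$ has weight at most $\sigma$.*

*Proof.* Since $x_iy_i\ge x_i+y_i-1$, the weight is at most $r+r'-s-s'$. This settles the case $s\le r$, $s'\le r'$.

For the other cases, we first reduce to a splitting with an entry equal to $1$. Put $a_i=x_iy_i$. The function
$$\varphi(u)=\frac{a_1}u+\frac{a_2}{x-u}$$
is convex on the interval defined by $1\le u\le a_1$ and $1\le x-u\le a_2$, and $\varphi(x_1)=y$. So $\varphi(u)\ge y$ at some endpoint $u$.

Suppose $u\in\{1,a_1\}$; the case $x-u\in\{1,a_2\}$ is symmetric. Put
$$x_1^*=u,\qquad x_2^*=x-u,\qquad y_1^*=\min(a_1/u,\ y-1),\qquad y_2^*=y-y_1^*.$$
These are positive integers with $x_i^*y_i^*\le a_i$, and $x_1^*=1$ or $y_1^*=1$. They form a splitting whose weight is at least the original one.

So assume that some entry is $1$. If $x_2=1$, then $s=x_1\le r$ and $y_2\le r'$. The weight is $r+r'-s(s'+1-y_2)-y_2$, which is nondecreasing in $y_2$. This gives the first row below, and the other rows follow in the same way.

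| Entry equal to 1 | Necessary condition | Upper bound for the weight |
|---|---|---|
| $x_2$ | $s\le r$ | $r-s(s'-r'+1)$ |
| $x_1$ | $s\le r'$ | $r'-s(s'-r+1)$ |
| $y_2$ | $s'\le r$ | $r-s'(s-r'+1)$ |
| $y_1$ | $s'\le r'$ | $r'-s'(s-r+1)$ |

If $s'>r'$, only the first two rows can occur. Their bounds are $\sigma$ and $\sigma-(s-1)(r'-r)$.

If $s>r$ and $s'\le r'$, only the second and fourth rows can occur. Their bounds are $\sigma-(r-1)(s'-s)$ and $\sigma$. ∎

### 4.2. Counting Lazarsfeld–Mukai bundles

Let $S$ be the surface of Lemma 2.1 with $A=r$, $B=r'$ and the given $\delta$. A smooth curve $C\in|H|$ has genus $g$. The bundle $L|_C$ has degree $d$ and at least $r+1$ sections, so $C\in\mathcal M^r_{g,d}$.

The decompositions of $H$ into two classes with $\lambda=1$ are
$$H=\big((j+1)L-jM\big)+\big((j+1)M-jL\big),\qquad j\ge0.$$
Write the squares of the two summands as $2A_j-2$ and $2B_j-2$. Then
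$$A_j=r-j(r'-r)-\delta j(j+1),\qquad B_j=r'+j(r'-r)-\delta j(j+1).$$
We always have $A_j\le r$, and (H2) gives
$$A_j\le0\quad\text{or}\quad B_j\le r'.\tag{8}$$
Indeed, $B_j\le r'$ if $j=0$ or $r'-r\le2\delta$. Otherwise $A_j\le A_1=2r-r'-2\delta\le0$.

**Proposition 4.2.** *Let $x,y\ge2$. Let $\mathcal P_{x,y}$ be the variety of pairs $(C,\xi)$, where $C\in|H|$ is smooth and $\xi$ is a globally generated line bundle with $h^0(\xi)=x$ and $h^1(\xi)=y$. Then $\dim\mathcal P_{x,y}\le g+w(x,y)$. In particular, $\mathcal P_{x,y}$ is empty if $w(x,y)=-\infty$.*

*Proof.* Put $\rho=g-xy$. The Lazarsfeld–Mukai bundle $E$ of $(C,\xi)$ has Mukai vector $v=(x,H,y)$, with $v^2=2\rho-2$. By (1), the pair $(C,\xi)$ is recovered from $E$ and an $x$-dimensional subspace $U\subset H^0(E)$. For fixed $E$, such subspaces depend on $xy$ parameters.

An automorphism of $E$ preserving $U$ is a scalar. Indeed, it acts on $K_C\otimes\xi^{-1}$ by a scalar. Subtracting that scalar leaves a map $E\to U\otimes\mathcal O_S$, which must vanish.

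We use slope stability for the slope $\lambda(c_1)/\operatorname{rk}$, as Lemma 2.1(1) allows. By Mukai's theorem, stable sheaves with Mukai vector $v$, if any exist, have a moduli space of dimension $v^2+2$ [Hu, Chapter 10]. So pairs with $E$ stable occur only if $\rho\ge0$, and they depend on at most $2\rho+xy=g+\rho$ parameters.

Suppose $E$ is not stable. Refine its Harder–Narasimhan filtration to one with torsion-free stable factors of nonincreasing slopes. The last factor has positive slope by (∗), so every factor has $\lambda(c_1)\ge1$. Since $\lambda(H)=2$, there are exactly two factors:
$$0\to E_1\to E\to E_2\to0.$$
Their Mukai vectors $v_i=(x_i,D_i,y_i)$ satisfy $\lambda(D_i)=1$ and $x_1\le x_2$. Put
$$g_i=D_i^2/2+1,\qquad \rho_i=g_i-x_iy_i=(v_i^2+2)/2\ge0.$$
Then $\{g_1,g_2\}=\{A_j,B_j\}$ for some $j\ge0$.

**Claim 1: $\rho_1+\rho_2\le w(x,y)$.**

Stability gives $h^2(E_1)=0$, so $h^1(E_2)=h^2(E_2)=0$ and $h^0(E_2)=x_2+y_2$. The sheaf $E_2$ is generated off a finite set and has $c_1\ne0$. Hence $h^0(E_2)>x_2$, that is, $y_2\ge1$.

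Suppose $y_1\ge1$. Then $g_1,g_2\ge1$, so (8) gives $A_j\le r$ and $B_j\le r'$. After possibly exchanging the indices, the $x_i,y_i$ form a splitting of weight at least $\rho_1+\rho_2$.

Suppose $y_1\le0$. Then $(x_2-x_1)(y_2-y_1)\ge0$, so $xy\le2(x_1y_1+x_2y_2)$. Therefore
$$\rho\ge g-2(g_1+g_2)+2(\rho_1+\rho_2)=\delta-3+4\delta j(j+1)+2(\rho_1+\rho_2).$$
If $j\ge1$, this gives $\rho\ge\rho_1+\rho_2$. If $j=0$, the same conclusion follows from $\delta\ge2$ and $\rho_1\ge g_1\ge1$. This proves Claim 1.

**Claim 2: pairs with given $v_1,v_2$ depend on at most $g+\rho_1+\rho_2$ parameters.**

By stability, a nonzero map $E_1\to E_2$ would be an isomorphism in codimension one. That would give $H=2D_1$, which is false. So $\operatorname{Ext}^2(E_2,E_1)=0$ by Serre duality. Expanding $v^2=(v_1+v_2)^2$, we find
$$\operatorname{ext}^1(E_2,E_1)-\hom(E_2,E_1)=\langle v_1,v_2\rangle=\rho-\rho_1-\rho_2+1.$$

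Stratify the product of the two moduli spaces so that $\operatorname{ext}^1(E_2,E_1)$ is constant, and work étale locally so that universal sheaves exist. The choice of $E_1$, $E_2$, an extension class and $U$ depends on at most
$$2\rho_1+2\rho_2+\operatorname{ext}^1(E_2,E_1)+xy$$
parameters.

Two operations on these data leave $(C,\xi)$ unchanged. One can rescale the inclusion $E_1\to E$, and one can move $U$ by an automorphism in $1+\operatorname{Hom}(E_2,E_1)$. Since only scalars preserve $U$, the resulting orbits have dimension $1+\hom(E_2,E_1)$. The pairs therefore depend on at most
$$2\rho_1+2\rho_2+\langle v_1,v_2\rangle+xy-1=g+\rho_1+\rho_2$$
parameters. This proves Claim 2.

There are only countably many choices of $(v_1,v_2)$, so the proposition follows. ∎

**Proof of Theorem 1(b).** Let $C\in|H|$ be general. Since $\dim|H|=g$, the fibre of $\mathcal P_{x,y}$ over $C$ has dimension at most $w(x,y)$ for all $x,y\ge2$. By Clifford's theorem, only finitely many pairs $(x,y)$ matter.

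Put $(x,y)=(s+1,s'+1)$. Removing base points writes each element of $W^s_e(C)$ as $\xi(D)$, where $D$ is effective of some degree $j$ and $(C,\xi)\in\mathcal P_{x+i,\,y+i+j}$ for some $i\ge0$. By (7),
$$\dim W^s_e(C)\le\max_{i,j\ge0}\big(w(x+i,y+i+j)+j\big)\le w(x,y).$$
By Lemma 4.1, $w(x,y)\le\max\{\rho(g,s,e),\sigma\}$, and $w(x,y)=-\infty$ if this maximum is negative. By semicontinuity, these bounds hold on a neighbourhood of $C$ in $\mathcal M^r_{g,d}$. Part (a) gives equality. ∎

**Proof of Corollary 2.** By Theorem 1, the containment holds exactly when $\sigma\ge0$. The three listed cases express this inequality. ∎

## 5. Proof of Theorem 4

Call a type $(s,s')$ with $1\le s\le s'$ *forbidden* if $(s+1)(s'+1)>g$ and either $s>r$ or $s'>r'$. A curve in $\mathcal M^r_{g,d}$ is weakly $g^r_d$-general exactly when it has no series of forbidden type.

Every curve in the locus has a series of type $(r-1,r'-1)$. So a weakly $g^r_d$-general curve is $g^r_d$-general exactly when $rr'\le g$. It remains to prove the first assertion of the theorem.

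### Sufficiency of (G1)–(G3)

Condition (G1) gives (H1). Hypothesis (H2) is automatic if $r\le9$. If $r\ge10$, then (G2) gives $g\ge6r'$, so $\delta\ge2r'$ and (H2) again holds.

By Theorem 1(b), it suffices to show that $(s+1)(s'+1)\le g$ whenever $\sigma\ge0$ and either $s'>r'$ or $s>r$.

Suppose $s'>r'$. Put $q=s'-r'+1\ge2$, so that $sq\le r$. We must bound $(s+1)(r'+q)$. If $s=1$, use (G1). If $q=2$, use (G2). Otherwise $\lfloor r/2\rfloor\ge s+1$, and
$$(s+1)(r'+q)\le(s+2)r'+r\le(\lfloor r/2\rfloor+1)(r'+2)\le g.$$

Suppose $s>r$ and $s'\le r'$. Put $q=s-r+1\ge2$, so that $s'q\le r'$. Then $r'\ge2r+2$, and we must bound $(r+q)(s'+1)$. If $q=2$, use (G3). If $q\ge3$, then $s'\ge4$, and (G3) gives
$$
\begin{aligned}
g-(r+q)(s'+1)&\ge\tfrac12(r+2)(qs'+1)-(r+q)(s'+1)\\
&=\tfrac r2\big((q-2)s'-1\big)+1-q\ \ge\ 3q-8>0.
\end{aligned}
$$

### Necessity when $g\ge2(r+r')-1$

By Theorem 1(a), every curve in the locus has series of types $(1,r+r'-1)$ and $(\lfloor r/2\rfloor,r'+1)$. If $r'\ge2r+2$, it also has one of type $(r+1,\lfloor r'/2\rfloor)$. Conditions (G1)–(G3) say exactly that these types are not forbidden.

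### Necessity when $g\le2(r+r')-2$

Here (G1) fails. We show that every $C\in\mathcal M^r_{g,d}$ has a series of forbidden type, unless $(g,r,d)$ is one of the three listed triples.

**Case $r=2$.** If the $g^2_d$ is not very ample, then $C$ has a $g^1_{d-2}$. Its type $(1,r'+1)$ is forbidden. Otherwise $C$ is a smooth plane curve of degree $d\ge5$. For $d\ge7$, the series $|\mathcal O_C(2)|$ has the forbidden type $\big(5,\binom{d-3}2-1\big)$. The degrees $5$ and $6$ give the first two listed triples.

**Case $r\ge3$ and $g\le2(r+r')-3$.** The gonality of $C$ is at most $\operatorname{Cliff}(C)+3$ by [CM], hence at most $d-2r+3$. So $C$ has a series of type $(1,r+r'-2)$, which is forbidden.

**Case $r\ge3$ and $g=2(r+r')-2$.** Put $b=r'+1$.

If $r\ge5$, apply Theorem 1(a) to a series of type $(r-1,r')$. This gives a series of type $(\lceil r/2\rceil-1,r'+1)$. It is forbidden because $\lceil r/2\rceil(r'+2)>2(r+r')-2$.

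If $r=4$, then $g=2b+4$. For $(p,q)=(2,2)$ we have $G=\mathbb P^3$, and
$$N(g,b)=\int_{\mathbb P^3}(1+h)^g(1-h)^b=\frac{(b+4)(b^2-b+6)}6\ne0.$$
Lemma 3.1 gives a series of the forbidden type $(2,r'+1)$.

If $r=3$, then $g=2b+2$. For $(p,q)=(1,3)$ we have $G=G(2,4)$, and
$$
\begin{aligned}
N(g,b)&=2\binom g4-2b\binom g3+b^2\binom g2-\frac{gb(b^2-1)}3+\frac{b^2(b^2-1)}{12}\\
&=\frac{(b+1)b(b-1)(b-4)}{12}.
\end{aligned}
$$
This is Cayley's number of quadrisecant lines. For $b\ge5$, Lemma 3.1 gives a series of the forbidden type $(1,r'+2)$. The remaining value $b=4$ is the triple $(10,3,9)$.

### The three listed triples

For $(6,2,5)$, a series of forbidden type would yield a $g^1_3$ by trivial containments. For $(10,2,6)$, it would yield a $g^1_4$ or a $g^3_9$. By Max Noether's theorem [Har, Theorem 2.1], a smooth plane quintic has no $g^1_3$, and a smooth plane sextic has no $g^1_4$ and no $g^3_9$.

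For $(10,3,9)$, a series of forbidden type would yield a $g^1_5$ or a $g^2_7$. A $g^2_7$ in genus $10$ is not very ample, so it also yields a $g^1_5$. The curves of [ELMS] with $r=3$ have a $g^3_9$ and gonality $6$, so they have no series of forbidden type. ∎
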